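# The limit law of the height of the critical beta-splitting tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H_n$ be the height of Aldous's critical beta-splitting tree with $n$ leaves. Ma proved that $H_n\sim0.9755\ldots(\log n)^2$ and posed the second-order behaviour and the fluctuations as an open problem. We solve it. There is a deterministic correction of order $(\log n)^{4/3}$, with an explicit constant involving the first zero of the Airy function. The fluctuations have order $\log n$ and converge to a randomly shifted Gumbel law, with all moments and with error $O((\log n)^{-1/3})$ in Kolmogorov distance. The proof applies the linearised compensator of Barbour and Gnedin to extremal lineages.

## 1. The problem and the result

Write $h_k=\sum_{j=1}^k1/j$. In the critical beta-splitting tree [1], a clade of $n\ge2$ leaves splits into clades of sizes $i$ and $n-i$ with probability
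$$q(n,i)=\frac{n}{2h_{n-1}\,i(n-i)},\qquad 1\le i<n.$$
The two clades then split independently, until only singletons remain. The height $H_n$ is the largest number of edges between the root and a leaf.

Let $\psi$ be the digamma function, $\gamma$ Euler's constant, and $-\alpha=-2.3381\ldots$ the largest zero of the Airy function $\mathrm{Ai}$. Let $\theta\approx2.410$ be the unique root in $(1,\infty)$ of $\theta\psi'(\theta)=\psi(\theta)+\gamma$. Put
$$v=\psi'(\theta),\quad \kappa=\theta v,\quad D=-\frac{\psi''(\theta)}2,\quad \rho=\frac{\psi'''(\theta)}{6D},\quad \eta=\frac1\theta+\frac\kappa2-\frac\rho2-\gamma .$$

### Previous results

Aldous and Pittel [4] showed that the depth of a random leaf is about $\frac3{\pi^2}\log^2n$, with Gaussian fluctuations of order $(\log n)^{3/2}$. They also bounded $H_n$ by about $42.9\log^2n$. Aldous and Janson [2, Open Problem 4] asked for the limit of $H_n/\log^2n$. The best result so far is due to Ma [13]:
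$$H_n/\log^2n\to1/(2v)\quad\text{almost surely and in every }L^p.$$

Ma [13, §1.3] poses the open problem of determining the second-order fluctuations. He asks whether $H_n-\log^2n/(2v)$ has a nondegenerate, perhaps Gaussian, limit on the scale $(\log n)^{3/2}$, or whether its almost sure behaviour is instead governed by the scale $(\log n)^{4/3}$.

A limit law is known for the time at which the continuous-time version of the tree finishes splitting [8, 14]. That is a different statistic, of order $\log n$.

### The new result

By [3, §4], all the trees can be realised in one homogeneous fragmentation $(\Pi(t))_{t\ge0}$ of $\mathbb N$. It has no erosion, and its blocks split in proportions $(x,1-x)$ at rate
$$\nu(dx)=\frac{dx}{2x(1-x)},\qquad 0<x<1.$$
In the restriction of $\Pi$ to $[n]=\{1,\dots,n\}$, a block of size $k$ splits at rate $h_{k-1}$ according to $q(k,\cdot)$. We use this coupling, in which $H_n$ is nondecreasing.

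Let $X_i(t)$ be the frequencies of the blocks of $\Pi(t)$, and put $V_i(t)=-\log X_i(t)-vt$. The derivative martingale has an almost sure limit
$$Z=\lim_{t\to\infty}\sum_iV_i(t)e^{-\theta V_i(t)}\in(0,\infty)$$
(see Fact 2). Define a constant $A>0$ by
$$\log A=\lim_{t\downarrow0}\Big(\frac\theta t\,\mathbb E[1-e^{-tZ}]+\log t\Big).\tag{1}$$
Lemma 3 shows that this limit exists. Set
$$m(b)=\frac1v\Big(\frac{b^2}2-\frac{3\alpha}4\Big(\frac D\kappa\Big)^{1/3}b^{4/3}-\eta b\Big)\approx0.9755\,b^2-1.610\,b^{4/3}-0.567\,b .$$
With $G$ a standard Gumbel variable independent of $\Pi$, put
$$Y_n=\frac{v\,(H_n-m(\log n))}{\log n},\qquad Y=\frac{G+\log(AZ)}\theta .$$

**Theorem 1.** There are constants $C,c>0$ such that the following hold.

**(a)** For all $n\ge2$,
$$\sup_y|\mathbb P(Y_n\le y)-\mathbb P(Y\le y)|\le C(\log n)^{-1/3}.$$

**(b)** For all $n\ge2$ and $x\ge0$,
$$\mathbb P(|Y_n|>x)\le C\exp\big(-c\min\{x,\sqrt{x\log n}\}\big).$$
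Hence all moments of $Y_n$ converge to those of $Y$. In particular,
$$\mathbb EH_n=m(\log n)+\Big(\frac{\mathbb EY}v+o(1)\Big)\log n,\qquad \operatorname{Var}H_n\sim\frac{\pi^2/6+\operatorname{Var}\log Z}{\kappa^2}\log^2n .$$

**(c)** Almost surely, $H_n=m(\log n)+O(\log n\log\log n)$. In particular,
$$\frac{H_n-\log^2n/(2v)}{(\log n)^{4/3}}\to-\frac{3\alpha}{4v}\Big(\frac D\kappa\Big)^{1/3}\quad\text{almost surely}.$$

**(d)** For every event $B\in\sigma(\Pi)$ and every $y$,
$$\mathbb P(B\cap\{Y_n\le y\})\to\mathbb E\big[\mathbf 1_B\exp(-AZe^{-\theta y})\big].$$

Thus Ma's first alternative is false and the second is true. The random fluctuations occur on a scale smaller than both. They are not Gaussian, since $\mathbb P(Y>y)\sim Aye^{-\theta y}$ by Lemma 3.

## 2. The method

This section is motivation and is not used in the proofs.

Along the lineage of a tagged leaf, minus the log-frequency is a subordinator $S$. Its Laplace exponent $\Phi(k)=h_k$ is slowly varying, and the depth of the leaf is the number of blocks of a regenerative composition [12]. This is the setting of Barbour and Gnedin [5]. Their key idea is to replace the count by its compensator $\int\Phi(ne^{-S_t})\,dt$ and to linearise the compensator about a straight path. Here, for a path of slope $w$, this gives approximately
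$$\int(\log n-wt)\,dt-\int(S_t-wt)\,dt .$$

They take $w=\mathbb ES_1$, and the second integral becomes Gaussian. We take $w=v$, the least speed that any lineage can sustain. No lineage gets far below this line. The second integral therefore acts as a linear potential above a wall, whose ground state is an Airy function.

Ma [13] also compares depths with integrated splitting rates. His pathwise error bound $O((\log n)^{3/2})$ exceeds every term we seek, so we compensate inside the recursion for the law of $H_n$. Multiplying one step by the compensator density $h_{n-1}$ produces an operator that is asymptotically independent of $n$ (Lemma 4). Linearising that density produces the potential, in (15).

We then glue a travelling wave to an Airy profile to obtain upper and lower barriers. Such gluing is a known technique for Fisher–KPP equations [9, 11]. Airy corrections are known for branching processes whose variance is a prescribed decreasing function of time [15, 16, 17]. We borrow these ideas but use no results from those papers.

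## 3. The recursion and its travelling wave

Let $u_r(n)=\mathbb P(H_n\ge r)$. Then $u_0\equiv1$ and $u_{r+1}=\mathcal Tu_r$, where $\mathcal Tf(1)=0$ and
$$\mathcal Tf(n)=\sum_{i=1}^{n-1}q(n,i)\big[1-(1-f(i))_+(1-f(n-i))_+\big],\qquad n\ge2.$$
The map $\mathcal T$ preserves the pointwise order on real sequences.

For a function $F$ and a point $y$, write $J_F(x)=F(y-\log x)/x$. Define
$$\mathcal LF(y)=\int_0^1\frac{J_F(x)-J_F(1)}{1-x}\,dx,\qquad Q(F_1,F_2)(y)=\frac12\int_0^1J_{F_1}(x)J_{F_2}(1-x)\,dx,$$
and $Q(F)=Q(F,F)$. Splitting the integrals at $x=1/2$ gives, with norms taken on $[y,\infty)$,
$$\begin{aligned}|\mathcal LF(y)|&\le C(\|F\|_\infty+\|F'\|_\infty+\|F\|_1),\\ |Q(F_1,F_2)(y)|&\le\|F_1\|_1\|F_2\|_\infty+\|F_1\|_\infty\|F_2\|_1.\end{aligned}\tag{2}$$

Let $\mathcal L_n$ and $Q_n$ be the corresponding Riemann sums, with weight $1/n$ at $x=1/n,\dots,(n-1)/n$. If $f(i)=F(b-\log i)$ and $y=b-\log n$, then
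$$h_{n-1}(\mathcal Tf-f)(n)\le\mathcal L_nF(y)-Q_n(F)(y)+Q_n((F-1)_+)(y),\tag{3}$$
with equality when $F\le1$. This follows from the symmetry of $q$ and the inequality
$$(1-s)_+(1-t)_+\ge(1-s)(1-t)-(s-1)_+(t-1)_+.$$

Let $\mu(ds)=e^{-\theta s}(1-e^{-s})^{-1}ds$ on $(0,\infty)$. Its first three moments are $v$, $2D$ and $6D\rho$. Substitute $x=e^{-s}$ and use $\int_0^1\frac{1-x^{\theta-1}}{1-x}dx=\psi(\theta)+\gamma=\kappa$. This gives
$$e^{\theta y}(\mathcal L-v\partial_y)(e^{-\theta y}g)=\mathcal Gg(y):=\int_0^\infty\big(g(y+s)-g(y)-sg'(y)\big)\,\mu(ds).\tag{4}$$

We use the following published result. In the notation of [6], $\underline p=-1$, $\bar p=\theta-1$ and $c_{\bar p}=v$.

**Fact 2** (Berestycki, Harris and Kyprianou [6, Theorems 1 and 2]; the first sentence is credited there to Bertoin and Rouault). Almost surely, $\sum_ie^{-\theta V_i(t)}\to0$ and the limit $Z\in(0,\infty)$ exists. The function $P(y)=\mathbb E\exp(-Ze^{-\theta y})$ satisfies
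$$vP'(y)=\int\big[P(y-\log x)P(y-\log(1-x))-P(y)\big]\nu(dx),$$
and $\prod_iP(y+V_i(t))$ is a martingale for every $y$.

We need a sharp form of the tail of this wave. For related expansions for branching random walks, see [7].

**Lemma 3.** The limit (1) exists. The function
$$W(y)=\mathbb P(Y>y)=1-\mathbb E\exp(-AZe^{-\theta y})$$
decreases strictly from $1$ to $0$, satisfies $|W'|+|W''|\le CW$, and solves
$$vW'=\mathcal LW-Q(W).\tag{5}$$
The remainder $R(y)=W(y)-Aye^{-\theta y}$ satisfies
$$|R|+|R'|+|R''|\le C(1+y)^2e^{-2\theta y},\qquad y\ge0.\tag{6}$$
Moreover, almost surely,
$$\prod_i\big(1-W(y+V_i(t))\big)\to\exp(-AZe^{-\theta y})\qquad(t\to\infty).\tag{7}$$

*Proof.* Put $W_0=1-P$, $g=e^{\theta y}W_0$ and $f=e^{\theta y}Q(W_0)$. Differentiating under the expectation gives $|W_0'|\le\theta W_0$ and $|W_0''|\le CW_0$. In particular, $g'\ge0$.

As $x\downarrow0$, the integrand in Fact 2 is $-W_0(y-\log x)P(y-\log(1-x))+O(x)$. Convergence of that integral therefore gives $\int_0^\infty W_0<\infty$. The equation in Fact 2 can now be rewritten as (5) for $W_0$. Also, using (2),
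$$0<f(y)\le2g(y)\int_y^\infty W_0,\qquad |f'|\le3\theta f .$$

Let $\xi$ have density $\mu((s,\infty))/v$. By (4) we have $\mathcal Gg=f$, that is,
$$\mathbb Eg'(y+\xi)-g'(y)=f(y)/v.\tag{8}$$
Integrate from $-\infty$ and use the monotonicity of $g$:
$$\mathbb P(\xi\ge1)\,\big(g(y+1)-g(y)\big)\le\mathbb Eg(y+\xi)-g(y)=\frac1v\int_{-\infty}^yf.\tag{9}$$
Since $f=o(g)$ at $+\infty$, for every $\delta>0$ we get
$$g(k+1)\le g(k)+C_\delta+\delta\sum_{j=1}^kg(j).$$
Induction gives $g(k)=O(t^k)$ for every $t>1$. Hence $f=O(e^{-\theta y/2})$ at $+\infty$, and $f$ is integrable on $\mathbb R$. By (9), $g(y+1)-g(y)$ is bounded. Thus $g(y)=O(1+y)$ for $y\ge0$, and
$$f+|f'|\le C(1+|y|)^2e^{-\theta|y|}\quad\text{on }\mathbb R.$$

Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$, and put
$$\Sigma(y)=\frac1v\sum_{k\ge0}\mathbb Ef(y+\xi_1+\dots+\xi_k).$$
The renewal measure of unit intervals is uniformly bounded. So $\Sigma$ and $\Sigma'$ are bounded on $\mathbb R$ and are $O((1+y)^2e^{-\theta y})$ for $y\ge0$.

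By (8), the positive continuous function $\phi=g'+\Sigma$ satisfies $\phi(y)=\mathbb E\phi(y+\xi)$. For $0<t\le1$, the function $y\mapsto\int_y^{y+t}\phi$ is a bounded continuous solution of the same equation. Since $\xi$ has a density, the Choquet–Deny theorem [10, XI.9] says that every such solution is constant. Hence $\phi$ is a constant $A_0>0$, and for some $y_0$,
$$g(y)=A_0(y+y_0)+\int_y^\infty\Sigma .$$

By Fact 2, $\min_iV_i(t)\to\infty$. The expansion of $g$ then gives
$$\prod_iP(y+V_i(t))\to\exp(-A_0Ze^{-\theta y}).$$
This bounded martingale has mean $\mathbb E\exp(-Ze^{-\theta y})$, so $A_0=1$. Therefore (1) holds with $A=e^{\theta y_0}$, and $W(y)=W_0(y-y_0)$. All the assertions follow. ∎

In particular, $W(y)\asymp(1+y)e^{-\theta y}$ for $y\ge0$. We also have
$$Q(W)(y)\ge c(1+|y|)\quad(y\le1),\qquad Q(W)(y)\ge ce^{-2\theta y}\quad(y\ge1).\tag{10}$$
To see this, restrict the integral to $x\in[e^{y-3},\frac12]$ in the first case and to $x\in[\frac13,\frac23]$ in the second.

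**Lemma 4.** Suppose that $F\in C^2$ and $|F|+|F'|+|F''|\le CW$. If $b\ge0$, $n\ge2$ and $y=b-\log n\le b/2$, then
$$|\mathcal L_nF(y)-\mathcal LF(y)|+|Q_n(F)(y)-Q(F)(y)|\le C'e^{-b/2}W(y),$$
where $C'$ depends only on $C$.

*Proof.* Write $J=J_F$ and $I=\int_0^1x^{-2}W(y-\log x)\,dx$. For $j\le2$ we have $|J^{(j)}(x)|\le Cx^{-1-j}W(y-\log x)$.

The integrand $\varphi(x)=(J(x)-J(1))/(1-x)$ satisfies $\varphi(0+)=-F(y)$ and
$$\varphi'(x)=-\frac1{(1-x)^2}\int_x^1(1-t)J''(t)\,dt .$$
Its total variation is thus at most $\int_0^1t|J''(t)|\,dt\le CI$. The integrand $J(x)J(1-x)$ vanishes at $0+$. It also has total variation at most $CI$, by symmetry and because $J$ and $J'$ are bounded on $[\frac12,1]$.

Both Riemann sum errors are therefore at most $C(I+W(y))/n$, where $1/n=e^{y-b}$. For $y\le0$, use $I\le Ce^{-y}$ and $W(y)\ge W(0)$. For $0\le y\le b/2$, use $I\le CW(y)$. ∎

## 4. The barriers

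### Three profiles

On $z\ge0$, let $\mathcal Af=-f''+(z-\alpha)f$. The first profile is
$$a(z)=\mathrm{Ai}(z-\alpha)/\mathrm{Ai}'(-\alpha).$$
It satisfies $\mathcal Aa=0$, $a(0)=a''(0)=0$, $a'(0)=1$, and $a>0$ on $(0,\infty)$. The function $a$ and all its derivatives decay faster than exponentially.

The second profile is $a_1=pa$, where
$$p(z)=\frac\alpha2\Big(\rho+\frac1\theta\Big)z-\frac14\Big(\rho+\frac4{3\theta}\Big)z^2 .$$
It satisfies
$$\mathcal Aa_1-\rho a'''-\frac{z-\alpha}\theta a'-\frac{za'-a}{3\theta}+\Big(\frac\kappa2-\gamma-\eta\Big)a=0.\tag{11}$$
Indeed, $\mathcal Aa_1=-2p'a'-p''a$ and $a'''=a+(z-\alpha)a'$. The coefficient of $a'$ in (11) vanishes by the choice of $p$. The coefficient of $a$ is $\frac1\theta-\frac\rho2+\frac\kappa2-\gamma-\eta=0$.

The third profile is $\omega(z)=1-e^{-z}$. The function $\mathcal A\omega$ equals $1$ at $0$ and is asymptotic to $z$ at infinity. Since $a>0$ on $(0,\infty)$, we can fix $M,c_0>0$ such that
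$$\mathcal A\omega+Ma\ge c_0(1+z),\qquad z\ge0.\tag{12}$$

### Definition of the barriers

Let $\sigma\in\{+1,-1\}$, and let $K\ge1$ be a constant to be chosen. For large $b$ put
$$\varepsilon=\varepsilon(b)=\Big(\frac\kappa{Db}\Big)^{1/3},\qquad z=\varepsilon y,\qquad\lambda=\lambda(b)=1+\sigma\varepsilon .$$
Note that $v/b=D\varepsilon^3/\theta$. Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Define
$$\begin{aligned}\Gamma(b,y)&=\varepsilon^{-1}a(z)+a_1(z)+\sigma K\varepsilon\,\omega(z)\qquad(y\ge0),\\ E(b,y)&=A\chi(y)e^{-\theta y}\big(\Gamma(b,y)-y\big),\\ \widetilde W&=W+E,\qquad F=F^\sigma=\lambda\widetilde W .\end{aligned}$$
Thus $\widetilde W=W$ for $y\le0$, and $\widetilde W=R+Ae^{-\theta y}\Gamma$ for $y\ge1$.

Let $m_\sigma(b)=m(b)+\frac{3}{2v}\sigma KMb\,\varepsilon(b)$, so that
$$vm_\sigma'(b)=b-\alpha/\varepsilon-\eta+\sigma KM\varepsilon.\tag{13}$$
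For large integers $r$, let $b_r^\sigma$ be the large solution of $m_\sigma(b)=r$. The barriers are
$$U_r^\sigma(n)=F^\sigma(b_r^\sigma,\ b_r^\sigma-\log n).$$

**Proposition 5.** There are $K$ and $r_0$ such that, for all $r\ge r_0$,
$$U^+_{r+1}\ge\mathcal TU^+_r,\qquad U^-_{r+1}\le\mathcal TU^-_r .$$

**Convention.** In Sections 4 and 5, estimates hold for $b\ge b_0(K)$; in particular, $K\varepsilon\le1$. Constants written $C$ or $O(\cdot)$ **do not depend on $K$**. Those written $C_K$ or $O_K(\cdot)$ may. All estimates are uniform in $y$ and $n$ in the stated ranges, and $o(\cdot)$ refers to $b\to\infty$ with $K$ fixed.

Since $\partial_b\varepsilon=-\varepsilon/(3b)$, the decay of $a$, $a_1$ and $1-\omega$ gives
$$|\partial_y^j\partial_b^k\Gamma|\le C\varepsilon^{j+3k-1},\qquad y\ge0,\quad j+k\le4.\tag{14}$$

**Lemma 6.**

(i) $|E|+|E_y|+|E_b|\le C_K\varepsilon^2(1+y)^3e^{-\theta y}\mathbf 1_{\{y\ge0\}}$.

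(ii) $|F|+|F_y|+|F_{yy}|\le CW$ and $|F-W|\le C_K\varepsilon$.

(iii) $F^-\le1$, $(F^+-1)_+\le\varepsilon W$, and $F^+\ge0$.

*Proof.* At $y=0$ we have $\Gamma=0$, $\Gamma_y=1+\sigma K\varepsilon^2$ and $\Gamma_{yy}=O(\varepsilon^2)$. By (14), $\Gamma_{yyy}$ and $\Gamma_b$ are $O(\varepsilon^2)$ everywhere. Taylor's formula gives (i).

By (14), $|\Gamma|\le Cy$ and $|\Gamma_y|+|\Gamma_{yy}|\le C$. Together with (i), this gives (ii).

For $y\ge0$ we have $F\le W(0)+C_K\varepsilon<1$, and for $y\le0$ we have $F=\lambda W$. This proves the first two claims in (iii).

It remains to prove $F^+\ge0$. For $y\le\varepsilon^{-1/2}$, (i) gives $|E|\le C_K\varepsilon W$, so $F^+>0$. For $y\ge\varepsilon^{-1/2}$, use $1+t\ge-|t|^3$ to get
$$\Gamma=\varepsilon^{-1}a\,(1+\varepsilon p)+K\varepsilon\omega\ge-C\varepsilon^2+\tfrac12\varepsilon^{3/2}.$$
In this range $e^{\theta y}R=O(\varepsilon^2)$ by (6), so again $F^+>0$. ∎

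## 5. Proof of Proposition 5

Fix $\sigma$ and omit it from superscripts. Write
$$b=b_r,\qquad\Delta=b_{r+1}-b_r,\qquad y=b-\log n,\qquad h=h_{n-1}.$$
We must show that $\sigma(U_{r+1}-\mathcal TU_r)(n)\ge0$ for every $n\ge1$.

Since $m_\sigma''=O(1)$, the mean value theorem and (13) give
$$\frac v\Delta=vm_\sigma'(b)+O(\varepsilon^3),\qquad\Delta=\frac{D\varepsilon^3}\theta\big(1+O(\varepsilon^2)\big).$$

### Preparation for $y\le b/2$

Here $n\ge e^{b/2}$, so the compensator density is linear in $y$ up to a negligible error:
$$h=b-y+\gamma+O(e^{-b/2}).$$
Put $\Lambda=h\Delta-v=\Delta(h-v/\Delta)$. Then
$$\Lambda=\frac D\theta\Big[\varepsilon^2(\alpha-z)+\varepsilon^3(\gamma+\eta)-\sigma KM\varepsilon^4\Big]+O\big(\varepsilon^4(1+|z|)\big).\tag{15}$$
The term containing $K$ is kept explicit because the error constant does not depend on $K$.

For a function $f(b,y)$, define
$$\mathcal Df=h\,[f(b+\Delta,y+\Delta)-f(b,y)]-\mathcal Lf(b,\cdot)(y).$$
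By (3) and Lemmas 4 and 6,
$$\sigma h\,(U_{r+1}-\mathcal TU_r)(n)\ge\sigma\big(\mathcal DF+Q(F)\big)-\varepsilon^2Q(W)-Ce^{-b/2}W(y).\tag{16}$$
Since $\lambda^2=\lambda+\sigma\varepsilon\lambda$, we have the exact decomposition
$$\mathcal DF+Q(F)=\sigma\varepsilon\lambda Q(W)+\lambda T_1+\lambda^2T_2+T_3,\tag{17}$$
where
$$\begin{aligned}T_1&=\mathcal D\widetilde W+Q(W),\\ T_2&=Q(E,2W+E),\\ T_3&=h\,[\lambda(b+\Delta)-\lambda(b)]\,\widetilde W(b+\Delta,y+\Delta).\end{aligned}$$
Note that $\lambda(b+\Delta)-\lambda(b)=O(\varepsilon^4\Delta)$.

### Region I: $y\le1$

By (15), $\Lambda=O(\varepsilon^2(1+|y|))$ and $h\Delta=O(1+|y|)$. The wave equation (5) gives
$$\begin{aligned}\mathcal DW+Q(W)&=h[W(y+\Delta)-W(y)]-vW'(y)\\&=\Lambda W'(y)+O(h\Delta^2)=O\big(\varepsilon^2(1+|y|)\big).\end{aligned}$$
By (2) and Lemma 6(i), both $\mathcal DE$ and $T_2$ are $O_K(\varepsilon^2(1+|y|))$. Also $T_3=O(\varepsilon^4(1+|y|))$.

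By (10), all these terms are $O_K(\varepsilon^2Q(W))$. The right side of (16) is therefore $(1+o(1))\,\varepsilon Q(W)$, which is positive. This holds for any fixed $K$.

### Region II: $1<y\le b/2$

Here $h\Delta=O(1)$. The operator $\mathcal D$ uses only arguments at least $y$, so
$$T_1=\mathcal DR+Q(W)+A\,\mathcal D(e^{-\theta y}\Gamma).$$
The operator $\mathcal G$ annihilates linear functions, so (4) and (5) give $\mathcal LR-vR'=Q(W)$. By (6) and (15),
$$\mathcal DR+Q(W)=h[R(y+\Delta)-R(y)]-vR'(y)=O(\varepsilon^2y^3e^{-2\theta y}).$$
By (2) and Lemma 6(i), $T_2=O_K(\varepsilon^2y^4e^{-2\theta y})$. By (6) and (14), $|\widetilde W|\le C\varepsilon^{-1}e^{-\theta y}$, so $T_3=O(\varepsilon^3e^{-\theta y})$.

It remains to compute $\mathcal D(e^{-\theta y}\Gamma)$. Taylor's formula and (14) give
$$e^{-\theta\Delta}\Gamma(b+\Delta,y+\Delta)-\Gamma=\Delta\Big(\Gamma_y-\theta\Gamma+\Gamma_b+\tfrac12\theta^2\Delta\Gamma\Big)+O(\Delta^2).$$
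By (4), $e^{\theta y}\mathcal L(e^{-\theta y}\Gamma)=\mathcal G\Gamma+v(\Gamma_y-\theta\Gamma)$. Since $h\Delta=v+\Lambda$, it follows that
$$e^{\theta y}\mathcal D(e^{-\theta y}\Gamma)=-\theta\Lambda\Gamma-\mathcal G\Gamma+\Lambda\Gamma_y+(v+\Lambda)\Big(\Gamma_b+\tfrac12\theta^2\Delta\Gamma\Big)+O(\varepsilon^3).$$

From the moments of $\mu$, the bounds (14) and the definition of $\Gamma$,
$$\begin{gathered}\mathcal G\Gamma=D\Gamma_{yy}+D\rho\,\Gamma_{yyy}+O(\varepsilon^3),\\ \Gamma_y=a'+O(\varepsilon),\qquad\Gamma_b=-\frac{za'-a}{3b\varepsilon}+O(\varepsilon^3).\end{gathered}$$
Combining these with (15) gives the following five expansions. Each holds up to an error $O(\varepsilon^3(1+z))$, whose constant is independent of $K$ because $K\varepsilon\le1$:
$$\begin{aligned}
-\theta\Lambda\Gamma&\simeq D\Big[\varepsilon(z-\alpha)a+\varepsilon^2\big((z-\alpha)a_1-(\gamma+\eta)a\big)+\sigma K\varepsilon^3\big((z-\alpha)\omega+Ma\big)\Big],\\
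-\mathcal G\Gamma&\simeq-D\Big[\varepsilon a''+\varepsilon^2(a_1''+\rho a''')+\sigma K\varepsilon^3\omega''\Big],\\
\Lambda\Gamma_y&\simeq-D\varepsilon^2(z-\alpha)a'/\theta,\\
(v+\Lambda)\Gamma_b&\simeq-D\varepsilon^2(za'-a)/(3\theta),\\
\tfrac12(v+\Lambda)\theta^2\Delta\Gamma&\simeq D\varepsilon^2\kappa a/2 .
\end{aligned}$$
Add them. The terms of order $\varepsilon$ cancel because $\mathcal Aa=0$. The terms of order $\varepsilon^2$ cancel by (11). What remains is
$$e^{\theta y}\mathcal D(e^{-\theta y}\Gamma)=\sigma KD\varepsilon^3(\mathcal A\omega+Ma)+O\big(\varepsilon^3(1+z)\big).$$

Insert these estimates into (16) and (17). Use (12), and note that $e^{-b/2}W(y)=O(\varepsilon^3e^{-\theta y})$ in this region. We obtain
$$\begin{aligned}\sigma h\,(U_{r+1}-\mathcal TU_r)(n)\ge{}&\tfrac12\varepsilon Q(W)+\big(\tfrac12ADc_0K-C\big)\varepsilon^3(1+z)e^{-\theta y}\\&-C_K\varepsilon^2y^4e^{-2\theta y}.\end{aligned}$$

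**Now fix $K$** so that $\frac12ADc_0K-C\ge1$. If $y\le\varepsilon^{-1/5}$, the last term is $o(\varepsilon Q(W))$ by (10). If $y>\varepsilon^{-1/5}$, it is $o(\varepsilon^3e^{-\theta y})$. In both cases the right side is positive for large $b$.

### Region III: $y>b/2$

Here $n<e^{b/2}$. At every argument that occurs, $z\ge cb^{2/3}$. Thus $a$, $a_1$, $1-\omega$ and $e^{\theta y}R$ are smaller than any power of $1/b$. Put
$$\beta_r=AK\varepsilon(b_r)\lambda(b_r)e^{-\theta b_r}.$$
Since $\theta\Delta\sim\kappa/b$, we get
$$\begin{aligned}U_r(i)&=\sigma\beta_ri^\theta\big(1+O(b^{-2})\big)\qquad(i\le n),\\ U_{r+1}(n)&=\sigma\beta_rn^\theta\Big(1-\frac{\kappa+o(1)}b\Big).\end{aligned}$$
This settles $n=1$, because $\mathcal TU_r(1)=0$.

For $n\ge2$, we have $\beta_rn^\theta=O(e^{-\theta b/2})$, so the quadratic part of $\mathcal T$ is negligible. Hence
$$\mathcal TU_r(n)=\sigma\beta_rn^\theta\Big(1-\frac{\kappa_n}{h_{n-1}}+O(b^{-2})\Big),\qquad\kappa_n=\sum_{i=1}^{n-1}\frac{1-(i/n)^{\theta-1}}{n-i}.$$
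The Riemann sums $\kappa_n$ are positive and tend to $\kappa$. Therefore
$$\min_{2\le n<e^{b/2}}\frac{\kappa_n}{h_{n-1}}\ge\frac{2\kappa-o(1)}b,$$
and $\sigma(U_{r+1}-\mathcal TU_r)(n)>0$. This proves Proposition 5. ∎

## 6. Proof of Theorem 1

From now on $K$ is fixed, and constants may depend on it. It suffices to treat large $n$.

### Comparison with the barriers

By Lemma 6(iii), $U^-_{r_0}\le1=u_0$.

The sequence $U^+_{r_0}$ is nonnegative and tends to $\lambda(b^+_{r_0})>1$. Choose $r_1$ such that $U^+_{r_0}(n)\ge1$ for $n>r_1$. For $n\le r_1$ we have $u_{r_1}(n)=0$, because $H_n\le n-1$. Thus $u_{r_1}\le U^+_{r_0}$.

Proposition 5 and the monotonicity of $\mathcal T$ now give
$$U^-_{r+r_0}\le u_r\le U^+_{r-r_1+r_0},\qquad r\ge r_1 .$$

Let $b(r)$ be the inverse of $m$ near infinity. We have $m_\pm(b)-m(b)=O(b^{2/3})$ and $m'(b)\sim b/v$. Hence $b^\pm_{r+O(1)}=b(r)+O(b(r)^{-1/3})$. By Lemma 6(ii) and $|W'|\le CW$,
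$$\big|\mathbb P(H_n\ge r)-W(b(r)-\log n)\big|\le Cb(r)^{-1/3},\tag{18}$$
$$\mathbb P(H_n\ge r)\le CW(b(r)-\log n).\tag{19}$$
These bounds hold for all $n$ and all large $r$. They also hold for real $r$, since rounding changes $b(r)$ by $O(1/b(r))$.

### The lower tail

Let $p_r(n)=\mathbb P(H_n<r)$. By (18), there are an integer $r_2\ge1$ and a constant $C_0$ such that
$$p_r(n)\le\tfrac12\quad\text{whenever }r\ge r_2\text{ and }n\ge N_r:=C_0e^{b(r)}.$$
Enlarge $C_0$ so that $N_{r_2}\ge2^{r_2}$. We claim that
$$p_r(n)\le(3N_r/n)^{1/12}\qquad\text{for all integers }r\ge r_2,\ n\ge1.\tag{20}$$

For $r=r_2$ this follows from $H_n\ge\log_2n$. For the inductive step we may assume $n>3N_{r+1}$, and in particular $n\ge6$. Let $X\le\frac12$ be the fraction of leaves in the smaller clade at the root split. The formula for $q$ gives
$$\mathbb EX\le2\,\mathbb E[X(1-X)]\le\frac1{h_{n-1}},\qquad\mathbb P\big(X\ge\tfrac13\big)\ge\frac n6\cdot\frac2{nh_{n-1}}=\frac1{3h_{n-1}}.$$
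Apply the induction hypothesis to the larger clade, and the bound $\frac12$ to the smaller clade when $X\ge\frac13$. Since $1\le(1-X)^{-1/12}\le1+X/6$,
$$p_{r+1}(n)\le\Big(\frac{3N_r}n\Big)^{1/12}\Big(1+\tfrac16\mathbb EX-\tfrac12\mathbb P\big(X\ge\tfrac13\big)\Big)\le\Big(\frac{3N_{r+1}}n\Big)^{1/12}.$$
This proves (20).

### Parts (a) and (b)

Write $L=\log n$, and note that $vm'(b)\le b$ for large $b$. Let $x\ge0$.

For the lower tail, take $r=m(L)-xL/v$. If $r<r_2$, then $\mathbb P(H_n<r)=0$ for large $n$. Otherwise $b(r)\le L-x$, and (20) gives $\mathbb P(Y_n<-x)\le Ce^{-x/12}$.

For the upper tail, take $r=m(L)+xL/v$ and $y=b(r)-L$. Then $xL\le Ly+y^2/2$, so $y\ge\min\{x/2,\sqrt{xL}\}$. By (19), $\mathbb P(Y_n\ge x)\le Ce^{-y}$. This proves the tail bound in (b).

Now let $|x|\le L^{1/3}$ and $r=m(L)+xL/v$. We have $vm'(b)=L(1+O(L^{-2/3}))$ for $|b-L|\le2L^{1/3}$. Hence $b(r)-L=x+O(L^{-1/3})$, and (18) gives
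$$|\mathbb P(Y_n\ge x)-W(x)|\le CL^{-1/3}.$$
Monotonicity and the tail bounds at $\pm L^{1/3}$ extend this to all $x$. Since $W$ is continuous, (a) follows. The tail bound makes every power of $Y_n$ uniformly integrable, which completes (b).

### Part (c)

Apply (b) with $n=2^k$ and $x=C'\log k$, where $C'$ is large. The Borel–Cantelli lemma gives the assertion along $n=2^k$. It extends to all $n$ because $H_n$ is nondecreasing and $m(L+\log2)-m(L)=O(L)$.

### Part (d)

Let $\mathcal F_t=\sigma(\Pi(s):s\le t)$. Fix $t$ and a label $j$. Let $N_n(s)$ be the size of the block containing $j$ in the restriction of $\Pi(s)$ to $[n]$.

As in [5], the number of splits along this lineage up to time $t$ has compensator $\int_0^th_{N_n(s)-1}\,ds$. Since $N_n(t)/n$ has a positive limit, the compensator is $tL+O(1)$ almost surely. The count minus its compensator has mean zero and variance at most $th_{n-1}$. So the count divided by $L$ tends to $t$ in probability.

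List the blocks of $\Pi(t)$ by their least elements. Let $n_i$ be the size of the restriction of the $i$th block to $[n]$, and let $d_{n,i}$ be its depth in the tree. For each fixed $i$,
$$\frac{d_{n,i}}L\to t\ \text{ in probability},\qquad m(\log n_i)=m(L)+\frac Lv\log X_i(t)+o(L)\ \text{ almost surely}.$$
Given $\mathcal F_t$, the subtrees growing from these blocks are independent critical beta-splitting trees. If $Y_n\le y$, the $i$th subtree has height at most $m(L)+yL/v-d_{n,i}$. By (a), the conditional probability of this last event tends in probability to $1-W(y+V_i(t))$.

Hence, for $B\in\mathcal F_{t_0}$, $t\ge t_0$ and any $k$,
$$\limsup_{n\to\infty}\mathbb P(B\cap\{Y_n\le y\})\le\mathbb E\Big[\mathbf 1_B\prod_{i\le k}\big(1-W(y+V_i(t))\big)\Big].$$
Let $k\to\infty$ and then $t\to\infty$. By (7), the right side tends to $\mathbb E[\mathbf 1_B\exp(-AZe^{-\theta y})]$.

The same bound holds for $B^c$. By (a), the sum of the two probabilities converges to the sum of the two bounds, so each probability converges to its bound. Finally, every event in $\sigma(\Pi)$ can be approximated in probability by events in $\bigcup_t\mathcal F_t$. This proves (d). ∎
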